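\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{BSconj}{Brumer-Stark Conjecture}
\newtheorem*{intproperty}{Integrality Property}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Partial zeta function values for degree $2p$ extensions]{A short proof of Smith's divisibility criterion for partial zeta function values at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. For a class of cyclic CM extensions of degree $2p$, B.~R.~Smith proved that the partial zeta function values at $0$ are $p$-integral exactly when radicals of certain Brumer-Stark elements generate a cyclic extension of a prescribed kind. We give a short proof of his theorem. Both conditions turn out to express the triviality of one root of unity, and they are linked by an elementary identity for generators of principal ideals. The only $L$-values that need to be computed are those of quadratic characters.
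\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The purpose of this article is to give a simpler proof of the main theorem of \cite{Smith}, which interprets the denominators of certain partial zeta function values.

Consider an Abelian extension $K/k$ of number fields, and write $w_K$ for the order of the group $\mu_K$ of roots of unity in $K$. The values at $0$ of the partial zeta functions of $K/k$ are rational by work of Siegel \cite{Siegel} and Shintani \cite{Shintani}. By work of Deligne and Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}, their denominators divide $w_K$. Following a suggestion of Hayes, Smith asked when an odd prime factor $p$ of $w_K$ is absent from these denominators. He first gave a sufficient condition in the case where $\mu_K\otimes\Z_p$ is cohomologically trivial (see \cite[Theorem 1.2]{Smith}). He then examined the extensions of degree $2p$ for which it is not, and found that the difficult ones are the following.

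\begin{definition}
Let $p$ be an odd prime, $k_0$ a totally real field, and $K_1$ a totally complex cyclic extension of $k_0$ of degree $2p$, with group $G$. Write $K_0$ and $k_1$ for the subfields of degrees $2$ and $p$ over $k_0$. Then $K_1/k_0$ is a \textbf{TK extension} when
\begin{enumerate}
\item[(TK1)] $\mu_{K_1}\otimes\Z_p$ is not cohomologically trivial as a $G$-module;
\item[(TK2)] the primes ramified in $k_1/k_0$ do not split in $K_0/k_0$;
\item[(TK3)] the norm $N\colon(\Cl_{K_1}\otimes\Z_p)^-\to(\Cl_{K_0}\otimes\Z_p)^-$ is injective.
\end{enumerate}
Here $\Cl$ denotes the class group, and the minus sign selects the part inverted by complex conjugation.
\end{definition}

To state the theorem we need some terminology. Suppose $k$ is totally real and $K$ is totally complex. Let $S$ be a finite set of places of $k$ that includes the infinite places and those ramified in $K$. For $g\in\Gal(K/k)$, the \textbf{partial zeta function} $\zeta_{K/k,S}(g,s)$ is the continuation of $\sum N\mathfrak{n}^{-s}$, summed over the integral ideals prime to $S$ with Artin symbol $g$. The \textbf{equivariant $L$-function} is
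\[
\theta_{K/k,S}(s)=\sum_g\zeta_{K/k,S}(g,s)\,g^{-1}.
\]
A character $\chi$ sends it to $L_{K/k,S}(s,\overline{\chi})$, the $L$-function without its Euler factors at $S$. The theorem of \cite{CN} and \cite{DR} reads as follows.

\begin{intproperty}
If $x\in\Z[\Gal(K/k)]$ annihilates $\mu_K$, then $x\,\theta_{K/k,S}(0)$ has integer coefficients.
\end{intproperty}

An \emph{anti-unit} is an element of $K$ all of whose complex absolute values are $1$. For $n\mid w_K$, an element $\alpha$ is \emph{$n$-Abelian} for $K/k$ when $K(\sqrt[n]{\alpha})$ is Abelian over $k$.

\begin{BSconj}
For every ideal $\fa$ of $K$, the ideal $\fa^{w_K\theta_{K/k,S}(0)}$ is generated by an anti-unit $\varepsilon_{\fa,K/k,S}$ that is $w_K$-Abelian for $K/k$.
\end{BSconj}

By multiplicativity it does not matter whether fractional ideals are allowed. The admissible choices of $\varepsilon_{\fa,K/k,S}$ form a coset of $\mu_K$. Tate \cite{TateBSS} proved that these elements exist when $K/k$ is quadratic. The \emph{$p$-local} conjecture concerns only the ideals with class in $\Cl_K\otimes\Z_p$, and asks only that the anti-unit be $p^r$-Abelian, where $p^r=|\mu_K\otimes\Z_p|$.

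Now let $K_1/k_0$ be a TK extension, and put $w_i=w_{K_i}$. Let $S_0$ consist of the infinite places of $k_0$ and the primes ramified in $K_1$, and let $S_1$ consist of the places of $k_1$ above them. By (TK2), no place of $S_0$ splits in $K_0$, so $S_0$ and $S_1$ are the sets called $S^{\mathrm{min}}$ and $S^{\mathrm{ns}}_{k_1}$ in \cite{Smith}. The phrase ``unramified away from $p$'' refers to finite primes.

\begin{theorem}[{Smith \cite[Theorem 1.3]{Smith}}]\label{T:main}
Suppose the TK extension $K_1/k_0$ satisfies the $p$-local Brumer-Stark Conjecture, and let $p^r$ be the order of $\mu_{K_1}\otimes\Z_p$. Then each of the following conditions implies the other:
\begin{enumerate}
\item $w_1\theta_{K_1/k_0,S_0}(0)\in p^r\Z[G]$.
\item There is a choice of the elements $\varepsilon_{\fa,K_1/k_1,S_1}$, for $\fa$ representing the classes in $(\Cl_{K_1}\otimes\Z_p)^-$, whose $p^r$th roots generate a field that is cyclic of degree $2p^{r+1}$ over $k_0$, unramified over $k_0$ away from $p$, and linearly disjoint over $k_0$ from the cyclotomic $\Z_p$-extension.
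\end{enumerate}
When they hold, there are isomorphisms of $G$-modules
\[
(\Cl_{K_0}\otimes\Z_p)^-\cong(\Cl_{K_1}\otimes\Z_p)^-\cong\mu_{K_1}\otimes\Z_p.
\]
\end{theorem}

\begin{remark}
In (ii) one may take a single ideal from each class or all of them, and one may adjoin the roots to $k_0$ or to $K_1$. The proof covers each reading. The Brumer-Stark hypothesis is now known always to hold, since Dasgupta and Kakde \cite{DK} have proved the conjecture at every odd prime. We keep it as a hypothesis and make no use of their work.
\end{remark}

Smith's proof, the only earlier one we know of, separates $\theta_{K_1/k_0,S_0}(0)$ into two summands. One of them is controlled by a norm formula for the $L$-values of the characters of order $2p$ and by Fitting ideals over $\Z[\zeta_p]$. He builds a candidate Brumer-Stark element from the two summands, restates the conjecture as a cohomological condition in three cases, and obtains the cyclicity in (ii) from a further argument on capitulation. Several lemmas from a companion paper are needed along the way.

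We argue as follows. The group $(\Cl_{K_1}\otimes\Z_p)^-$ is cyclic, say of order $p^t$, and a generator gives rise to two $p^r$th roots of unity $\nu$ and $\kappa$. We show at the outset that $\nu$ is always primitive. A single identity (Lemma \ref{L:identity}), applied to two elements of the group ring, then shows that
\[
\kappa\nu^{p^{t-1}}\text{ has order }p
\qquad\text{and}\qquad
\kappa^{u_0}\nu^{2b}=1,
\]
where $u_0$ is prime to $p$ and $b=w_1\zeta_{K_1/k_0,S_0}(1,0)$. The second relation says that (i) is equivalent to $\kappa=1$. The first shows that (ii) forces $\kappa=1$, and that $\kappa=1$ forces $t=r$. When $\kappa=1$, the Galois group in (ii) can be written down.

Several ingredients are borrowed. The roots of unity $\kappa$ and $\nu$ are Smith's symbols $(\sigma,\omega)_{\mathrm{Kum}}$ and $(\sigma,\omega)_{\mathrm{N}}$. The second relation above is a uniform version of one direction of his Theorem 3.7, and his Lemma 3.8 uses Hilbert's Theorem 90 to show that $\nu$ is primitive when $t\geq r$ and $\kappa=1$. The homomorphism in our Proposition \ref{P:cyclic} is the one underlying Chevalley's ambiguous class number formula \cite{Chevalley}. The congruence \eqref{E:Hayes} is due to Hayes (see \cite[Proposition 1.1]{Smith}). Everything we need from these sources is proved below.

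Section \ref{S:algebraic} constructs $\nu$ and $\kappa$, Section \ref{S:analytic} proves the theorem, and Section \ref{S:examples} illustrates the two relations numerically.

\section{The algebraic step: two roots of unity}\label{S:algebraic}

Throughout, $K_1/k_0$ is a TK extension. Let $\sigma$ generate $H=\Gal(K_1/K_0)$, put $N_H=1+\sigma+\dots+\sigma^{p-1}$, and let $\tau\in G$ be complex conjugation. The anti-units of $K_1$ are the elements inverted by $\tau$. Since no prime of $S_0$ splits in $K_0$, every prime of $K_1$ above $S_0$ is fixed by $\tau$. We write $\mu$ for the group of $p$-power roots of unity in $K_1$, and $p^r$ for its order.

\begin{lemma}\label{L:fields}
The group $\mu$ is nontrivial and lies in $K_0$. The extension $K_1/k_0$ is unramified away from $p$, and $k_1$ is not contained in the cyclotomic $\Z_p$-extension of $k_0$.
\end{lemma}

\begin{proof}
By (TK1), $\mu\neq1$. If $\sigma$ acted nontrivially on $\mu$, it would act as $1+cp^{r-1}$ with $r\geq2$ and $p\nmid c$, giving $\mu^H=\mu^p=\mu^{N_H}$. As $\mu$ is finite and $H$ is cyclic, all Tate cohomology of $H$ in $\mu$ would vanish. This contradicts (TK1), because $H$ is the Sylow $p$-subgroup of $G$.

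Hence $K_0=k_0(\zeta_p)=k_0(\zeta_{p^r})$, which is unramified over $k_0$ away from $p$. A prime not dividing $p$ that ramified in $k_1/k_0$ would be totally and tamely ramified. Its norm would then be $1$ modulo $p$, so it would split in $k_0(\zeta_p)$, contrary to (TK2). Finally, if $k_1$ lay in the cyclotomic $\Z_p$-extension, then $K_1=k_1K_0$ would contain $\zeta_{p^{r+1}}$.
\end{proof}

For a multiplicatively written $G$-module $M$, let $M^-$ be the summand of $M\otimes\Z_p$ inverted by $\tau$. The functor $M\mapsto M^-$ is exact. We map $M$ to $M^-$ by the projector $(1-\tau)/2$, and use the same letter for an element and its image. Because $M/M^{p^n}$ is the direct sum of its two $\tau$-eigenspaces,
\begin{equation}\label{E:descent}
\text{if $m\in M$ and $m^{1+\tau}=1$, then}\quad
m\in M^{p^n}\iff m\in(M^-)^{p^n}.
\end{equation}

For $i=0,1$, let $I_{K_i}$ be the group of fractional ideals, and put
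\[
U_i=(K_i^\times)^-,\qquad J_i=I_{K_i}^-,\qquad A_i=\Cl_{K_i}^-.
\]
If $e$ is a unit of $K_i$, then $e^{1-\tau}$ is a root of unity by Kronecker's theorem. We therefore have exact sequences
\[
1\longrightarrow\mu\longrightarrow U_i\longrightarrow J_i\longrightarrow A_i\longrightarrow1.
\]
The image of $\gamma\in U_i$ in $J_i$ is written $(\gamma)$ and called principal. Since $J_1$ is torsion-free, $\mu$ is the torsion subgroup of $U_1$, and
\begin{equation}\label{E:pure}
\mu\cap U_1^{p^n}=\mu^{p^n}\qquad(n\geq0).
\end{equation}
By exactness, $U_0\subseteq U_1$, $J_0\subseteq J_1$ and $U_1^H=U_0$. For the same reason Hilbert's Theorem 90 holds in $U_1$: an element killed by $N_H$ has the form $\gamma^{\sigma-1}$.

\begin{lemma}\label{L:norm}
We have $J_1^H=J_0$, and $N\colon A_1\to A_0$ is an isomorphism. The group $H$ acts trivially on $A_1$, and the image of $J_0$ in $A_1$ is $A_1^p$.
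\end{lemma}

\begin{proof}
The quotient $I_{K_1}^H/I_{K_0}$ is generated by the primes ramified in $K_1/K_0$. These are fixed by $\tau$, so its minus part is trivial. The Artin map identifies $\Cl_{K_0}/N\Cl_{K_1}$ with a quotient of $H$, on which $\tau$ acts by conjugation, hence trivially. Thus $N\colon A_1\to A_0$ is surjective, and it is injective by (TK3). As $N$ kills $A_1^{\sigma-1}$, the action of $H$ on $A_1$ is trivial. The image of $A_0=NA_1$ in $A_1$ is then $A_1^{N_H}=A_1^p$.
\end{proof}

\begin{proposition}\label{P:cyclic}
The group $A_1$ is cyclic and nontrivial. If $\fa\in J_1$ represents a generator and $\fa^{\sigma-1}=(\delta)$, then $\delta^{N_H}$ generates $\mu$.
\end{proposition}

\begin{proof}
For any $\fa\in J_1$, Lemma \ref{L:norm} lets us write $\fa^{\sigma-1}=(\delta)$ with $\delta\in U_1$. Then $(\delta^{N_H})=1$, so $\delta^{N_H}\in\mu$. The element $\delta$ is unique up to $\mu$, and $\mu^{N_H}=\mu^p$. For $\fa=(\gamma)$ we may take $\delta=\gamma^{\sigma-1}$. Hence $\fa\mapsto\delta^{N_H}$ defines a homomorphism $A_1\to\mu/\mu^p$.

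If the class of $\fa$ is in the kernel, we can choose $\delta$ with $\delta^{N_H}=1$, so that $\delta=\gamma^{\sigma-1}$. Then $\fa\,(\gamma)^{-1}\in J_1^H=J_0$, and the class of $\fa$ lies in $A_1^p$. We obtain an injection
\[
A_1/A_1^p\hookrightarrow\mu/\mu^p,
\]
and it remains only to see that $A_1\neq1$.

An element of order $p$ in $\mu$ is killed by $N_H$, so it equals $\gamma^{\sigma-1}$ for some $\gamma\in U_1\setminus U_0$. Then $(\gamma)\in J_1^H=J_0$. Its class in $A_0$ is nontrivial, since otherwise $\gamma\in\mu U_0=U_0$. Thus $A_1\cong A_0\neq1$.
\end{proof}

Put $p^t=|A_1|=|A_0|$, so that $t\geq1$. From now on, $\fa$ is an ideal of $K_1$ whose class generates $A_1$. What follows is valid for every such ideal.

\begin{definition}
Choose $\omega,\delta\in U_1$ with $\fa^{p^t}=(\omega)$ and $\fa^{\sigma-1}=(\delta)$ in $J_1$. Define $\nu$ and $\kappa$ by
\[
\nu=\delta^{N_H},\qquad\omega^{\sigma-1}=\kappa\,\delta^{p^t}.
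\]
\end{definition}

We have just seen that $\nu$ generates $\mu$. Also $\kappa\in\mu$, because $(\omega^{\sigma-1})=(\delta^{p^t})$. Let $\psi$ be the character of $G$ with $\psi(\sigma)=1$ and $\psi(\tau)=-1$, extended linearly to $\Z[G]$.

\begin{lemma}\label{L:identity}
Suppose $x\in\Z[G]$ and $\psi(x)=up^t$ with $u\in\Z$. Then $\fa^x$ is principal in $J_1$, and each of its generators $\varepsilon\in U_1$ satisfies
\[
\varepsilon^{\sigma-1}=\kappa^u\delta^x.
\]
\end{lemma}

\begin{proof}
Write $x=up^t+y(\sigma-1)+z(1+\tau)$ with $y,z\in\Z[G]$. The last term acts trivially on minus parts, so the generators of $\fa^x$ are the elements $\xi\omega^u\delta^y$ with $\xi\in\mu$. Applying $\sigma-1$ gives $\kappa^u\delta^{up^t+y(\sigma-1)}=\kappa^u\delta^x$.
\end{proof}

\begin{proposition}\label{P:first}
The root of unity $\kappa\nu^{p^{t-1}}$ has order exactly $p$. Consequently:
\begin{enumerate}
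\item if $\kappa=1$, then $t=r$;
\item if $\omega^{\sigma-1}\in U_1^{p^r}$, then $\kappa=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{L:identity} with $x=p^{t-1}N_H$ gives $\eta\in U_1$ with
\[
(\eta)=(N\fa)^{p^{t-1}},\qquad\eta^{\sigma-1}=\kappa\nu^{p^{t-1}}.
\]
Applying $N_H$ shows that $\kappa\nu^{p^{t-1}}$ is killed by $p$. If it were $1$, then $\eta$ would lie in $U_0$. This is impossible, as $N\fa$ has order $p^t$ in $A_0$.

Since $\nu$ has order $p^r$, (i) follows. Under the hypothesis of (ii), the definition of $\kappa$ and \eqref{E:pure} give $\kappa\in\mu^{p^m}$ with $m=\min(r,t)$. If $t<r$, then $\kappa\nu^{p^{t-1}}$ generates $\mu^{p^{t-1}}$, whose order exceeds $p$. So $m=r$ and $\kappa=1$.
\end{proof}

\section{The analytic step: values at zero}\label{S:analytic}

The notation of Section \ref{S:algebraic} remains in force. For $i=0,1$, put
\[
\Theta_i=w_1\theta_{K_1/k_i,S_i}(0),
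\]
which belongs to $\Z[\Gal(K_1/k_i)]\subseteq\Z[G]$ by the Integrality Property. We begin with two standard facts.

\begin{lemma}\label{L:quadratic}
For $i=0,1$, we have $\psi(\Theta_i)=u_ip^t$ with $u_i$ an integer prime to $p$.
\end{lemma}

\begin{proof}
The restriction of $\psi$ to $\Gal(K_1/k_i)$ is the quadratic character $\psi_i$ that cuts out $K_i/k_i$, so $\psi(\Theta_i)=w_1L_{K_i/k_i,S_i}(0,\psi_i)$. The leading coefficient at $0$ of a Dedekind zeta function is $-hR/w$, and the regulators of the CM field $K_i$ and of $k_i$ differ by a power of $2$ \cite[Chapter 4]{Washington}. Up to a power of $2$, the primitive value $L(0,\psi_i)$ is therefore $|\Cl_{K_i}|/(w_i|\Cl_{k_i}|)$. No prime of $S_i$ splits in $K_i/k_i$, so removing an Euler factor multiplies this value by $1$ or $2$. Finally, the $p$-part of $|\Cl_{K_i}|/|\Cl_{k_i}|$ is $|A_i|=p^t$, and $w_1/w_i$ is prime to $p$ by Lemma \ref{L:fields}.
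\end{proof}

\begin{lemma}\label{L:abelian}
If $\varepsilon\in K_1^\times$ is $p^r$-Abelian for $K_1/k_0$, then $\varepsilon^{\sigma-1}$ is a $p^r$th power in $K_1$.
\end{lemma}

\begin{proof}
Let $\alpha^{p^r}=\varepsilon$, and extend $\sigma$ to an automorphism $\tilde\sigma$ of $K_1(\alpha)$. An element of $\Gal(K_1(\alpha)/K_1)$ multiplies $\alpha$ by some $\xi\in\mu$. It commutes with $\tilde\sigma$, and $\sigma$ fixes $\xi$, so it also multiplies $\tilde\sigma(\alpha)$ by $\xi$. Thus $\tilde\sigma(\alpha)/\alpha$ lies in $K_1$, and its $p^r$th power is $\varepsilon^{\sigma-1}$.
\end{proof}

\begin{proposition}\label{P:second}
Assume the $p$-local Brumer-Stark Conjecture for $K_1/k_0$, and put $b=w_1\zeta_{K_1/k_0,S_0}(1,0)$. Then
\[
\kappa^{u_0}\nu^{2b}=1.
\]
Moreover, $\Theta_0\in p^r\Z[G]$ if and only if $\kappa=1$.
\end{proposition}

\begin{proof}
Both $1+\tau$ and $(w_1/p^r)(\sigma-1)$ annihilate $\mu_{K_1}$. By the Integrality Property, $\tau\Theta_0\equiv-\Theta_0$ and $\sigma\Theta_0\equiv\Theta_0$ modulo $p^r$. As $b$ is the coefficient of $1$ in $\Theta_0$, this means that
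\begin{equation}\label{E:Hayes}
\Theta_0\equiv b\,(1-\tau)N_H\pmod{p^r\Z[G]}.
\end{equation}
By hypothesis, $\fa^{\Theta_0}$ has a $p^r$-Abelian generator $\varepsilon$. Lemma \ref{L:abelian}, Lemma \ref{L:identity} and \eqref{E:Hayes} give in turn
\[
1\equiv\varepsilon^{\sigma-1}=\kappa^{u_0}\delta^{\Theta_0}\equiv\kappa^{u_0}\nu^{2b}\pmod{U_1^{p^r}}.
\]
By \eqref{E:pure}, $\kappa^{u_0}\nu^{2b}=1$. Since $p\nmid2u_0$ and $\nu$ has order $p^r$, we have $\kappa=1$ exactly when $p^r\mid b$. By \eqref{E:Hayes}, this holds exactly when $\Theta_0\in p^r\Z[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Abbreviate $\varepsilon_{\fb,K_1/k_1,S_1}$ to $\varepsilon_\fb$. The element $\Theta_1\in\Z[\langle\tau\rangle]$ acts on minus parts as the integer $\psi(\Theta_1)$, so
\begin{equation}\label{E:quadraticelement}
(\varepsilon_\fb)=\fb^{u_1p^t}\quad\text{in }J_1.
\end{equation}
In particular $\varepsilon_\fa\in\omega^{u_1}\mu$, and hence $\varepsilon_\fa^{\sigma-1}=(\omega^{\sigma-1})^{u_1}$ in $U_1$.

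\medskip
(i) $\rightarrow$ (ii): Proposition \ref{P:second} gives $\kappa=1$, and Proposition \ref{P:first} gives $t=r$. Thus $A_0$, $A_1$ and $\mu$ are cyclic of the same order, and $G$ acts on each through $\psi$. This proves the isomorphisms in the theorem.

We now have $\varepsilon_\fa^{\sigma-1}=\delta^{u_1p^r}$ in $U_1$. By \eqref{E:descent}, there is $d\in K_1^\times$ with
\[
\varepsilon_\fa^{\sigma-1}=d^{p^r}\quad\text{in }K_1^\times.
\]
This equation shows that $d$ is an anti-unit and that $d^{N_H}\in\mu$. The image of $d$ in $U_1$ lies in $\delta^{u_1}\mu$, so $d^{N_H}\in\nu^{u_1}\mu^p$. Therefore $d^{N_H}$ has order $p^r$.

The element $\varepsilon_\fa$ is not a $p$th power in $K_1$, for otherwise \eqref{E:quadraticelement} would make $\fa^{u_1p^{t-1}}$ principal in $J_1$. So if $\alpha^{p^r}=\varepsilon_\fa$, the field $L=K_1(\alpha)$ has degree $p^r$ over $K_1$. Since $(d\alpha)^{p^r}=\varepsilon_\fa^\sigma$ and $(\alpha^{-1})^{p^r}=\varepsilon_\fa^\tau$, we can extend $\sigma$ and $\tau$ to automorphisms of $L$ by
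\[
\tilde\sigma(\alpha)=d\alpha,\qquad\tilde\tau(\alpha)=\alpha^{-1}.
\]
These commute because $d^\tau=d^{-1}$. The order of $\tilde\tau$ is $2$, and the order of $\tilde\sigma$ is $p^{r+1}$ because $\tilde\sigma^p(\alpha)=d^{N_H}\alpha$. They generate a cyclic group of order $2p^{r+1}=[L:k_0]$, so $L/k_0$ is cyclic. The subgroups of orders $2$ and $p$ both move $\alpha$, so in fact $L=k_0(\alpha)$.

By \eqref{E:quadraticelement} and \eqref{E:descent}, $\varepsilon_\fa$ generates the $p^r$th power of an ideal of $K_1$. Hence $L/K_1$ is unramified away from $p$, and by Lemma \ref{L:fields} so is $L/k_0$. The only subfield of $L$ of degree $p$ over $k_0$ is $k_1$, so the same lemma shows that $L$ is linearly disjoint over $k_0$ from the cyclotomic $\Z_p$-extension.

Finally, let $\fb$ be any other ideal with class in $A_1$. Write $\fb=\fa^c(\gamma)$ in $J_1$, with $c\in\Z$ and $\gamma\in U_1$. By \eqref{E:quadraticelement}, $\varepsilon_\fb=\xi\,\varepsilon_\fa^c\gamma^{u_1p^r}$ in $U_1$ for some $\xi\in\mu$. Replace $\varepsilon_\fb$ by the admissible choice $\xi^{-1}\varepsilon_\fb$. Then $\varepsilon_\fb\varepsilon_\fa^{-c}$ is a $p^r$th power in $K_1$ by \eqref{E:descent}, and the $p^r$th roots of $\varepsilon_\fb$ lie in $L$.

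\medskip
(ii) $\rightarrow$ (i): Take for $\fa$ one of the ideals in (ii) whose class generates $A_1$. The $p^r$th roots of $\varepsilon_\fa$ lie in an Abelian extension of $k_0$, so $\varepsilon_\fa$ is $p^r$-Abelian for $K_1/k_0$. By Lemma \ref{L:abelian}, $(\omega^{\sigma-1})^{u_1}\in U_1^{p^r}$, and so $\omega^{\sigma-1}\in U_1^{p^r}$. Proposition \ref{P:first} gives $\kappa=1$, and Proposition \ref{P:second} gives (i).
\end{proof}

\section{Examples}\label{S:examples}

Given $\Theta_0$, Proposition \ref{P:second} determines $\kappa$ as a power of $\nu$, and the result can be tested against Proposition \ref{P:first}. We do this for three of the sextic TK extensions of $k_0=\mathbb{Q}(\sqrt{n})$ tabulated in \cite[Section 4]{Smith}, for which $p=3$ and $r=1$. The first three columns are taken from that table, and the others are derived from them. These data play no part in the proof.

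\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & $3^t$ & $\Theta_0$ & $u_0$ & $b$ & $\kappa$ & $\kappa\nu^{3^{t-1}}$\\
\hline
$29$ & $3$ & $(18-6\sigma-6\sigma^2)(1-\tau)$ & $4$ & $18$ & $1$ & $\nu$\\
\hline
$43$ & $3$ & $(20-4\sigma-4\sigma^2)(1-\tau)$ & $8$ & $20$ & $\nu$ & $\nu^2$\\
\hline
$173$ & $9$ & $(38-10\sigma-10\sigma^2)(1-\tau)$ & $4$ & $38$ & $\nu^2$ & $\nu^2$\\
\hline
\end{tabular}
\end{center}
\medskip

Every entry in the last column has order $3$, as Proposition \ref{P:first} requires. The conditions of Theorem \ref{T:main} hold in the first row only. They fail in the third because $t\neq r$, and the second shows that $t=r$ alone does not imply them.

\end{document}
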